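# Large time convergence for weakly coupled Hamilton–Jacobi systems: one equation suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camilli, Ley, Loreti and Nguyen proved large time convergence for weakly coupled Hamilton–Jacobi systems of eikonal type when the running costs have a common zero, and left the general case open. We prove convergence for arbitrary running costs. More generally, an irreducible system with zero row sums converges as soon as one Hamiltonian is nondecreasing along rays; the others need only be continuous and coercive. For convex systems, one strictly convex Hamiltonian is enough. In the first situation we also prove a one-sided bound of order $1/\log t$ on the time derivative and show that this order is optimal.

## 1. Introduction

### 1.1 Setting

On $\mathbb T^N=(\mathbb R/2\pi\mathbb Z)^N$ we consider viscosity solutions of

$$\partial_tu_i+H_i(x,\nabla u_i)+(Du)_i=0,\qquad (Du)_i=\sum_{j=1}^m d_{ij}(x)u_j,\qquad i=1,\dots,m. \tag{1}$$

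Throughout, the $H_i$ are continuous and coercive: $H_i(x,p)\to\infty$ as $|p|\to\infty$, uniformly in $x$. The $d_{ij}$ are continuous, with

$$d_{ij}\le0\quad(i\ne j),\qquad \sigma_i:=\sum_jd_{ij}\ge0 .$$

Write $i\to_xj$ if $i=j$ or if there is a chain $i=i_0,\dots,i_n=j$ with $d_{i_{l-1}i_l}(x)<0$ for all $l$. We call $D$ *irreducible* if $i\to_xj$ for all $i,j,x$. We call it *weakly irreducible* if the directed graph with edges $\{(i,j):d_{ij}\not\equiv0\}$ is strongly connected. A weakly irreducible coupling may vanish on most of the torus.

We say that **(1) converges** if there is $c\in\mathbb R^m$, with $D(x)c=0$ for all $x$, such that for every continuous initial datum $u(\cdot,t)+ct$ converges uniformly as $t\to\infty$ to a solution of

$$H_i(x,\nabla v_i)+(Dv)_i=c_i,\qquad i=1,\dots,m. \tag{2}$$

An obvious necessary condition is:

**(B)** There is $c\in\mathbb R^m$, with $D(x)c=0$ for all $x$, such that $u+ct$ is bounded for one (hence every) solution $u$.

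Condition (B) holds whenever $D$ is irreducible with zero row sums [15, Theorem 2.2]. Proposition 7 below proves this and other cases.

### 1.2 Previous results

Call $H_i$ *of eikonal type* if

$$H_i(x,p)=F_i(x,p)-f_i(x),\qquad F_i(x,\cdot)\text{ convex},\qquad F_i(x,p)\ge F_i(x,0)=0 .$$

For $m=1$, convergence is due to Namah and Roquejoffre [14] in the eikonal case, and to Fathi [9] and Davini and Siconolfi [7] in the strictly convex case. Barles and Souganidis [3] gave conditions that allow some nonconvex Hamiltonians. For first-order systems, the best results I know are as follows.

* **Eikonal type.** Camilli, Ley, Loreti and Nguyen [6, Theorem 5.4] proved convergence when $D$ is irreducible, $f_i\ge0$, and
$$\mathcal A=\{x: f_i(x)=\sigma_i(x)=0\text{ for all }i\}\ne\emptyset .$$
Mitake and Tran [12] obtained a similar result independently. Nguyen [15, Theorem 1.3] allowed different minimum values for the $f_i$, for a class of constant matrices $D$, but still required a common minimum point.
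* **Strictly convex.** Mitake and Tran [13] and Nguyen [15, Theorem 1.2] proved convergence when *all* $H_i$ are strictly convex.
* **Nonconvex.** Nguyen [15, Theorem 1.1] proved convergence when *all* $H_i-c_i$ satisfy a condition of Barles–Souganidis type. Systems with identical Hamiltonians are treated in [12, 15].

For systems with diffusion, see [5] (uniformly convex Hamiltonians) and [11] (a strong maximum principle based on the diffusion).

The eikonal case with $\mathcal A=\emptyset$ is left open in [6, Remark 5.7(2) and Section 6] and in [12, Remark 3.5(ii)]. Nguyen [15] calls it the most challenging issue raised in [6], and settles it under strict convexity. To my knowledge it has remained open even for

$$\partial_tu_1+|\nabla u_1|+u_1-u_2=f_1(x),\qquad \partial_tu_2+|\nabla u_2|+u_2-u_1=f_2(x).$$

### 1.3 New results

The first theorem solves this problem. It removes the hypothesis $\mathcal A\neq\emptyset$ from the convergence theorem of [6] and also weakens irreducibility.

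**Theorem 1.** *Let all $H_i$ be of eikonal type and let $D$ be weakly irreducible. Suppose that $f_i\ge0$ for all $i$, or that $\sigma_i\equiv0$ for all $i$. Then (1) converges, with $c_1=\dots=c_m$.*

This follows from a result that needs no convexity. Call $H_k$ *radially nondecreasing* if

$$H_k(x,\ell p)\le H_k(x,p)\qquad\text{for all }x,\ p\text{ and }\ell\in[0,1].$$

Hamiltonians of eikonal type have this property. So does $a(x,p/|p|)\,|p|^\alpha-f(x)$, for any continuous $a>0$ and any $\alpha>0$.

**Theorem 2.** *Assume (B). Suppose that for every $x$ and $i$ there is $k$ such that $i\to_xk$ and $H_k$ is radially nondecreasing. Then (1) converges.*

In particular, if $D$ is irreducible with zero row sums and one Hamiltonian is radially nondecreasing, then (1) converges whatever the other continuous coercive Hamiltonians are.

For convex systems, the next theorem contains both the eikonal and the strictly convex results of Section 1.2. Let

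$$Z=\{x:\ \text{for every }i,\ H_i(x,\cdot)\text{ is affine and nonconstant on some segment}\}.$$

**Theorem 3.** *Assume (B). Let $D$ be irreducible and let all $H_i$ be convex in $p$. Suppose that there is an index $k$ such that*

$$H_k(x,0)=\min_pH_k(x,p)\qquad\text{for all }x\in Z .$$

*Then (1) converges. In particular, (1) converges if at each $x$ at least one $H_i(x,\cdot)$ is strictly convex, since then $Z=\emptyset$.*

The last theorem quantifies the mechanism behind Theorem 2.

**Theorem 4.** *(a) In Theorem 2, suppose that the chains can be chosen independently of $x$. This holds if $D$ is constant, and also if all $H_i$ are radially nondecreasing. Then for every Lipschitz initial datum there is $C$ such that*

$$\partial_tu_i+c_i\le \frac{C}{\log(2+t)}\qquad\text{a.e., for all }i .$$

*(b) This order is optimal, even in the setting of Theorem 1. There are a system of eikonal type with $N=3$, $m=2$, $D=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}$, and a smooth initial datum, such that for both $i$ and all large $T$*

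$$\max_x\big[u_i(x,T+\pi)-u_i(x,T)+c_i\pi\big]\ge\frac1{320\log T}.$$

Part (b) also shows that the convergence in Theorem 1 can be logarithmically slow. Section 7 shows that three natural weakenings of the hypotheses fail. The novelty claimed here is for $m\ge2$, and I do not claim that these theorems contain the nonconvex results of [12, 15].

### 1.4 The method

Here is the idea, stated informally with $c=0$. Let $w$ be a smooth bounded solution defined for all real times, and suppose that $M=\sup_{j,x,t}\partial_tw_j>0$. With $\mathcal L=\partial_t+\nabla_pH_k\cdot\nabla$ and $H_k$ radially nondecreasing, one has

$$\mathcal L(M-\partial_tw_k)\ge-d_{kk}(M-\partial_tw_k),\qquad \mathcal Lw_k\ge\partial_tw_k .$$

If the supremum is attained by some component, the coupling forces it to be attained by $w_k$. The first inequality then gives $\partial_tw_k=M$ along a whole backward characteristic. By the second, $w_k$ is unbounded along it, a contradiction. The potentials $f_i$ never enter.

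Several ingredients of the rigorous proof are borrowed. Comparing a solution at two times, and deducing convergence from asymptotic monotonicity, come from Barles and Souganidis [3]; see also [1, 2]. That such a comparison is extremal at the same point for all components was observed by Nguyen [15]. The new steps are:

* an exponential barrier, modelled on Hopf's, built from the component $w_k$ itself;
* in the convex case, a choice of scaling parameter that controls the coupling term.

The one-sided estimate is in the spirit of Bénilan and Crandall [4].

## 2. Preliminaries

We use the standard theory of monotone systems [8, 10]; see also [6, Propositions 5.1 and 5.2] and [15, Proposition 2.3].

* Every continuous initial datum gives a unique continuous solution of (1). Locally uniform limits of solutions are solutions.
* If $u$ is a continuous subsolution and $\tilde u$ a continuous supersolution, then $\max_{i,x}(u_i-\tilde u_i)^+$ is nonincreasing in $t$. In particular, the sup-distance between two solutions is nonincreasing.
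* If the initial datum $u_0$ is Lipschitz, comparison with $u_0\pm Ct\mathbf 1$, where $\mathbf 1=(1,\dots,1)$, gives $|\partial_tu_i|\le C$. By coercivity $u$ is then locally Lipschitz, and it is globally Lipschitz if it is bounded.

These facts use neither convexity nor irreducibility. Continuity of $H_i$ in $x$ suffices because, by coercivity, the sup-convolution in time of a subsolution is locally Lipschitz.

Under (B), we replace $u$ by $u+ct$ and $H_i$ by $H_i-c_i$. This preserves the hypotheses of Theorems 2, 3 and 4(a). **In Sections 2, 3 and 5 we therefore take $c=0$.**

Put $\gamma=1+\max_{i,x}d_{ii}(x)$. If $A\ge0$ and $\xi\in\mathbb R^m$ satisfies $\xi_j\le A$ for all $j$, then

$$(D\xi)_i=\sigma_iA-\sum_jd_{ij}(A-\xi_j)\ \ge\ -\gamma(A-\xi_i)+\sum_{j\ne i}|d_{ij}|(A-\xi_j). \tag{3}$$

**Lemma 5.** *Let $w$ be a Lipschitz solution of (1) on $\mathbb T^N\times J$, where $J$ is an open interval. Let $\kappa\ge0$ and, if $\kappa>0$, let $v$ be a Lipschitz subsolution of (2). Let $\Phi(r,s,t)$ be $C^1$. Suppose that*

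$$(x,s,t)\mapsto\Phi(w_i(x,s),s,t)+\kappa v_i(x)-w_i(x,t)$$

*has a local maximum at $(\bar x,\bar s,\bar t)\in\mathbb T^N\times J^2$, and that $\Phi_r>0$ at $(w_i(\bar x,\bar s),\bar s,\bar t)$. Then, with the derivatives of $\Phi$ taken at that point, there are $p,q\in\mathbb R^N$ such that*

$$-\Phi_s/\Phi_r+H_i(\bar x,p)+(Dw)_i(\bar x,\bar s)\le0, \tag{4}$$

$$\Phi_t+H_i(\bar x,\Phi_r\,p+\kappa q)+(Dw)_i(\bar x,\bar t)\ge0, \tag{5}$$

$$H_i(\bar x,q)+(Dv)_i(\bar x)\le0\qquad\text{if }\kappa>0. \tag{6}$$

*Proof.* In local coordinates, maximize

$$\Phi(w_i(x,s),s,t)+\kappa v_i(z)-w_i(y,t)-\frac{|x-y|^2+|z-y|^2}{2\varepsilon}-|y-\bar x|^2-(s-\bar s)^2-(t-\bar t)^2$$

over a small closed neighbourhood of $(\bar x,\bar x,\bar x,\bar s,\bar t)$. As $\varepsilon\to0$, the maximum points $(x,y,z,s,t)$ converge to this point. Set $p_\varepsilon=(x-y)/(\varepsilon\Phi_r)$. If $\kappa>0$, set $q_\varepsilon=(z-y)/(\varepsilon\kappa)$. If $\kappa=0$, then $z=y$ and we set $q_\varepsilon=0$.

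* Vary $(x,s)$ and invert $\Phi$ in $r$. Then $w_i$ is touched from above at $(x,s)$ by a $C^1$ function with gradient $p_\varepsilon$ and time derivative $(2(s-\bar s)-\Phi_s)/\Phi_r$.
* Vary $(y,t)$. Then $w_i$ is touched from below at $(y,t)$ by a $C^1$ function with gradient $\Phi_rp_\varepsilon+\kappa q_\varepsilon-2(y-\bar x)$ and time derivative $\Phi_t-2(t-\bar t)$.
* If $\kappa>0$, vary $z$. Then $v_i$ is touched from above at $z$ with gradient $q_\varepsilon$.

The Lipschitz bounds keep $p_\varepsilon$ and $q_\varepsilon$ bounded. Write the viscosity inequalities and let $\varepsilon\to0$ along a subsequence. ∎

## 3. Proof of Theorems 2 and 3

We refer to the hypotheses of Theorem 2 as the *radial case* and to those of Theorem 3 as the *convex case*.

**Proposition 6.** *In either case, every bounded Lipschitz solution of (1) on $\mathbb T^N\times\mathbb R$ is nonincreasing in $t$.*

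*Proof.* Suppose that some such solution is not nonincreasing. Let $B$ and $L$ bound its components and their Lipschitz constants. Let $\Omega$ be the set of all solutions on $\mathbb T^N\times\mathbb R$ whose components are bounded by $B$ in absolute value and are $L$-Lipschitz. This set is invariant under time translations and compact for locally uniform convergence.

**Step 0: set-up.** Define

$$v_i(x)=\max_{w\in\Omega}w_i(x,0)-2B .$$

Then $v$ is Lipschitz, and $0\le w_j(x,t)-v_j(x)\le2B$ for all $w\in\Omega$ and all $j,x,t$.

Moreover, $v$ is a subsolution of (2). Indeed, let $v_i-\varphi$ have a local maximum at $x$, and pick $w\in\Omega$ with $w_i(x,0)=v_i(x)+2B$. Then $w_i-\varphi$ has a local maximum at $(x,0)$, so $H_i(x,\nabla\varphi)+(Dw)_i(x,0)\le0$. Also $(Dv)_i(x)\le(Dw)_i(x,0)$, by (3) with $A=2B$.

For $\eta>0$ and $\lambda\in\mathbb R$, define on $X=\Omega\times\mathbb T^N\times[0,\infty)$

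$$\Psi_i^\lambda(w,x,s)=\lambda w_i(x,s)+(1-\lambda)v_i(x)-w_i(x,0)-\eta s,\qquad \mu(\lambda)=\max_i\max_X\Psi_i^\lambda .$$

The maximum exists because $\Psi_i^\lambda$ is continuous with compact superlevel sets. By our supposition we can fix $\eta>0$ with $\mu(1)>0$.

The function $\mu$ is a finite supremum of affine functions of $\lambda$. It is therefore convex, continuous, and differentiable outside a countable set. We fix $\lambda$ as follows.

* In the radial case, take $\lambda=1$. Terms carrying the factor $1-\lambda$ are then omitted below.
* In the convex case, take $\lambda\in(0,1)$ such that $\mu(\lambda)>0$ and $\mu'(\lambda)$ exists.

Write $\Psi_i=\Psi_i^\lambda$, $\bar\mu=\mu(\lambda)>0$ and $\Sigma_i=\{\Psi_i=\bar\mu\}\subset X$. At least one $\Sigma_i$ is nonempty. Since $v\le w$, we have $\Psi_i\le0$ when $s=0$.

For $(w,x,s)\in X$, put

$$\xi=\lambda w(x,s)+(1-\lambda)v(x)-w(x,0).$$

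Then $\xi_j=\Psi_j+\eta s$, and (3) with $A=\bar\mu+\eta s$ gives

$$(D\xi)_i\ge-\gamma(\bar\mu-\Psi_i)+\sum_{j\ne i}|d_{ij}(x)|(\bar\mu-\Psi_j). \tag{7}$$

**Step 1: if $(w,x,s)\in\Sigma_i$ and $i\to_xj$, then $(w,x,s)\in\Sigma_j$.**

We have $s>0$. Since $\Omega$ is translation invariant, the function

$$(x',s',t')\mapsto\lambda w_i(x',s')+(1-\lambda)v_i(x')-w_i(x',t')-\eta(s'-t')$$

has a local maximum at $(x,s,0)$. Lemma 5, with $\Phi=\lambda r-\eta(s-t)$ and $\kappa=1-\lambda$, gives $p,q$ such that

$$\begin{aligned}
\eta/\lambda+H_i(x,p)+(Dw)_i(x,s)&\le0,\\
\eta+H_i(x,\lambda p+(1-\lambda)q)+(Dw)_i(x,0)&\ge0,\\
H_i(x,q)+(Dv)_i(x)&\le0\qquad(\text{if }\lambda<1).
\end{aligned} \tag{8}$$

Combine these with weights $\lambda$, $-1$ and $1-\lambda$. We obtain

$$\Delta+(D\xi)_i\le0,\qquad \Delta:=\lambda H_i(x,p)+(1-\lambda)H_i(x,q)-H_i(x,\lambda p+(1-\lambda)q).$$

Here $\Delta=0$ in the radial case and $\Delta\ge0$ in the convex case. By (7),

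$$(D\xi)_i\ge\sum_{j\ne i}|d_{ij}(x)|(\bar\mu-\Psi_j)\ge0 .$$

Hence $\Psi_j=\bar\mu$ whenever $d_{ij}(x)<0$, and the claim follows by induction along a chain. We also see that $\Delta=0$ and that the inequalities in (8) are equalities.

**Step 2: in the convex case, $(w,x,s)\in\bigcup_i\Sigma_i$ implies $x\in Z$.**

By Step 1 and irreducibility, $(w,x,s)$ belongs to every $\Sigma_j$. For each $j$, the affine function $\lambda'\mapsto\Psi_j^{\lambda'}(w,x,s)$ lies below $\mu$ and touches it at $\lambda$. Its slope is therefore $\mu'(\lambda)$, that is,

$$w_j(x,s)-v_j(x)=\mu'(\lambda)\qquad\text{for all }j .$$

In particular $\mu'(\lambda)\ge0$. Fix any $i$ and subtract the third equality in (8) from the first:

$$H_i(x,p)-H_i(x,q)=-\eta/\lambda-\sigma_i(x)\mu'(\lambda)<0 .$$

Since $\Delta=0$ and $0<\lambda<1$, the convex function $H_i(x,\cdot)$ is affine on the segment $[p,q]$. By the last display it is not constant there. As $i$ was arbitrary, $x\in Z$.

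**Step 3: the barrier.** We first choose an index $k$ with $\Sigma_k\neq\emptyset$ and a continuous function $\rho\ge0$.

* In the radial case, Step 1 provides $k$ with $\Sigma_k\ne\emptyset$ and $H_k$ radially nondecreasing. Put $\rho=0$.
* In the convex case, let $k$ be the index in Theorem 3; then $\Sigma_k\ne\emptyset$ by Step 1. Put $\rho(x)=H_k(x,0)-\min_pH_k(x,p)$.

In both cases, using Step 2 in the second,

$$\rho(x)=0\qquad\text{whenever }(w,x,s)\in\Sigma_k . \tag{9}$$

In both cases we also have, for $0<\ell\le\lambda$,

$$H_k(x,\ell p+(1-\lambda)q)\le\lambda H_k(x,p)+(1-\lambda)H_k(x,q)+(\lambda-\ell)\rho(x). \tag{10}$$

In the radial case this is the hypothesis on $H_k$. In the convex case, apply convexity to the points $p,0,q$ with weights $\ell,\lambda-\ell,1-\lambda$, and use $H_k(x,0)\le H_k(x,p)+\rho(x)$.

Let $K=2\gamma/\eta$. For $\delta>0$, let $(w,x,s)$, depending on $\delta$, maximize

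$$\Psi_k(w,x,s)+\delta e^{-Kw_k(x,s)}$$

over $X$. Put $\tau=\delta e^{-Kw_k(x,s)}$. Comparison with a point of $\Sigma_k$ gives

$$0\le\bar\mu-\Psi_k(w,x,s)\le\tau\le\delta e^{KB}. \tag{11}$$

So as $\delta\to0$ the maximizers stay in a compact set, and their limit points lie in $\Sigma_k$. By (9), $\rho(x)\to0$. We can thus fix $\delta$ so small that

$$s>0,\qquad \rho(x)<\eta/2,\qquad \ell:=\lambda-K\tau>0 .$$

By translation invariance, Lemma 5 applies at $(x,s,0)$ with $\Phi=\lambda r+\delta e^{-Kr}-\eta(s-t)$ and $\kappa=1-\lambda$. At this point $\Phi_r=\ell$, $\Phi_s=-\eta$ and $\Phi_t=\eta$. Combine (4), (5) and (6) with weights $\lambda$, $-1$ and $1-\lambda$, and use (10):

$$\eta\Big(\frac\lambda\ell-1\Big)-K\tau\rho(x)+(D\xi)_k\le0 .$$

Now $\lambda/\ell-1=K\tau/\ell\ge K\tau$, and $(D\xi)_k\ge-\gamma\tau$ by (7) and (11). Dividing by $\tau>0$ gives

$$K(\eta-\rho(x))\le\gamma=K\eta/2 .$$

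This contradicts $\rho(x)<\eta/2$. ∎

**End of the proof of Theorems 2 and 3.** Suppose first that the initial datum is Lipschitz. Then $u$ is bounded and Lipschitz. Along some sequence $t_n\to\infty$, the translates $u(\cdot,t_n+\cdot)$ converge locally uniformly to a bounded Lipschitz solution $w$ on $\mathbb T^N\times\mathbb R$.

By Proposition 6, $w(\cdot,t)$ decreases to a limit $u_\infty$ as $t\to\infty$. The convergence is uniform by equicontinuity, and $u_\infty$ solves (2) by stability.

Given $\varepsilon>0$, choose $T$ with $\|w(\cdot,T)-u_\infty\|_\infty<\varepsilon$. For large $n$ we have $\|u(\cdot,t_n+T)-u_\infty\|_\infty<\varepsilon$. By comparison, this inequality persists for all later times. Hence $u(\cdot,t)\to u_\infty$ uniformly.

A continuous datum is a uniform limit of Lipschitz data, and the corresponding solutions converge uniformly on $\mathbb T^N\times[0,\infty)$. So $u(\cdot,t)$ is Cauchy as $t\to\infty$, and its limit solves (2). ∎

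## 4. Boundedness and the proof of Theorem 1

**Proposition 7.** *Assume both of the following.*

1. *Either $D$ is irreducible, or $D$ is weakly irreducible and $H_i(x,p)\ge a|p|-b$ for all $i$, with constants $a>0$ and $b$.*
2. *Either $\sigma_i\equiv0$ for all $i$, or $H_i(x,0)\le0$ for all $i$ and $x$.*

*Then (B) holds with $c=c_0\mathbf 1$ for some $c_0\in\mathbb R$. If some $\sigma_i\not\equiv0$, then $c_0=0$.*

*Proof.* Let $u$ be the solution with zero initial datum. It is locally Lipschitz with $|\partial_tu_i|\le C$. Here and below, $C$ is independent of $t$.

If $H_i(x,0)\le0$ for all $i$ and $x$, then $u\ge0$ by comparison. So $\sigma_iu_i\ge0$ under either alternative in assumption 2. For almost every $t$, the function $U=u(\cdot,t)$ satisfies almost everywhere

$$H_i(x,\nabla U_i)+\sum_{j\ne i}|d_{ij}|(U_i-U_j)+\sigma_iU_i\le C. \tag{12}$$

Since $H_i$ is bounded below, (12) without its first term holds at every $x$, with a larger $C$.

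We claim that

$$\max_{i,x}u_i(x,t)-\min_{i,x}u_i(x,t)\le C. \tag{13}$$

By continuity, it suffices to consider times at which (12) holds.

Suppose that $D$ is irreducible. The continuous function

$$(x,\xi)\mapsto\max_i\sum_{j\ne i}|d_{ij}(x)|(\xi_i-\xi_j)$$

is positive on the compact set $\mathbb T^N\times\{\min_j\xi_j=0,\ \max_j\xi_j=1\}$, because at each $x$ some edge leaves $\{i:\xi_i=1\}$. By homogeneity, (12) gives $|U_i-U_j|\le C$. Then (12) and coercivity give $|\nabla U_i|\le C$, and (13) follows.

Under the other alternative in assumption 1, put $z_i=\max_{j,y}U_j(y)-U_i\ge0$. Then (12) gives

$$a|\nabla z_i|+\sum_{j\ne i}|d_{ij}|z_j\le C(1+z_i).$$

So $\log(1+z_i)$ has bounded gradient, and $\max z_i\le C(1+\min z_i)$. If $j\ne i$ and $d_{ij}\not\equiv0$, evaluation at a maximum point of $|d_{ij}|$ gives $\min z_j\le C(1+\max z_i)$. Start from an index with $\min z_i=0$ and follow the edges of the graph. This bounds all $z_j$ and proves (13).

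If $\sigma_i(x_0)>0$ for some $i$ and $x_0$, then $u\ge0$, and (12) and (13) bound $u_i(x_0,t)$ from above. Hence $u$ is bounded.

Otherwise all $\sigma_i$ vanish, and adding a multiple of $\mathbf 1$ preserves solutions. By comparison, $P(t)=\max_{i,x}u_i(x,t)$ is subadditive and $Q(t)=\min_{i,x}u_i(x,t)$ is superadditive. By Fekete's lemma and (13),

$$\inf_{t>0}\frac{P(t)}t=\lim_{t\to\infty}\frac{P(t)}t=\lim_{t\to\infty}\frac{Q(t)}t=\sup_{t>0}\frac{Q(t)}t=:-c_0 .$$

Thus $Q(t)\le-c_0t\le P(t)$, and (13) gives $|u_i+c_0t|\le C$. ∎

**Proof of Theorem 1.** A convex coercive Hamiltonian grows at least linearly, and $H_i(x,0)=-f_i(x)$. So Proposition 7 gives (B). Every $H_i$ is radially nondecreasing, because $F_i(x,\ell p)\le\ell F_i(x,p)\le F_i(x,p)$ for $\ell\in[0,1]$. Theorem 2 applies with $k=i$. ∎

## 5. Proof of Theorem 4(a)

**Lemma 8.** *Let $u$ be a Lipschitz solution on $\mathbb T^N\times[0,\infty)$ with $|u_l|\le B$ and $\partial_tu_l\le M$ for all $l$, where $B,M>0$.*

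*(i) If $H_i$ is radially nondecreasing, then $\partial_tu_i\le M-\frac M{12}e^{-12\gamma B/M}$ for $t\ge6B/M$.*

*(ii) If $d_{ij}\le-\alpha<0$ on $\mathbb T^N$ and $\partial_tu_j\le M-\delta$ with $\delta>0$, then $\partial_tu_i\le M-\beta\delta$ for $t\ge1$. Here $\beta=\alpha(1-e^{-\gamma})/\gamma\in(0,1)$.*

*Proof.* Define

$$\begin{aligned}
&\text{in case (i):}&& T=12B/M, && Y(t,r)=T^{-1}e^{-\gamma t}\big(Mt/2-B-r\big);\\
&\text{in case (ii):}&& T=2, && Y(t,r)=\alpha\delta(1-e^{-\gamma t})/\gamma .
\end{aligned}$$

We claim that

$$u_i(x,s)-u_i(x,t)\le(s-t)\big(M-Y(t,u_i(x,s))\big)\qquad\text{for }0\le t\le s<T. \tag{14}$$

Suppose not, and set

$$\Phi(r,s,t)=r-(s-t)(M-Y(t,r))-\frac{\varepsilon}{T-s}.$$

For small $\varepsilon>0$, the function $\Phi(u_i(x,s),s,t)-u_i(x,t)$ attains a positive maximum on $\mathbb T^N\times\{0\le t\le s<T\}$. At a maximum point, $h:=s-t>0$. Also $t>0$, because $Y(0,r)\le0$ for $|r|\le B$ and $\partial_tu_i\le M$. At this point

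$$\Phi_r=1+hY_r\in(0,1],\qquad -\Phi_s>M-Y,\qquad \Phi_t=M-Y+hY_t .$$

Apply Lemma 5 with $\kappa=0$. We have $H_i(x,\Phi_rp)\le H_i(x,p)$: by hypothesis in case (i), and because $\Phi_r=1$ in case (ii). With $\xi=u(x,s)-u(x,t)$, subtracting (5) from (4) gives

$$(M-Y)\frac{-hY_r}{\Phi_r}-hY_t+(D\xi)_i<0 .$$

We have $\xi_l\le Mh$ for all $l$. Positivity of the maximum gives $Mh-\xi_i<hY$. Using (3) with $A=Mh$ and dividing by $h$, we get

$$(M-Y)\frac{-Y_r}{\Phi_r}+\sum_{l\ne i}|d_{il}(x)|\Big(M-\frac{\xi_l}h\Big)<Y_t+\gamma Y. \tag{15}$$

In case (i), the right side equals $T^{-1}e^{-\gamma t}M/2$. The first term on the left is at least this large, since $Y\le M/2$, $-Y_r=T^{-1}e^{-\gamma t}$ and $\Phi_r\le1$. The sum is nonnegative, so (15) is impossible.

In case (ii), the right side equals $\alpha\delta$. The first term vanishes and the sum is at least $\alpha\delta$. Again (15) is impossible. This proves (14).

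For $T/2\le t<T$ and $|r|\le B$, we have $Y\ge BT^{-1}e^{-\gamma T}=\frac M{12}e^{-12\gamma B/M}$ in case (i), and $Y\ge\beta\delta$ in case (ii). This gives the stated bounds on $[T/2,T)$. Applying them to the forward time translates of $u$ completes the proof. ∎

Now let $u$ be as in Theorem 4(a), with $|u_i|\le B$. Let $M(t)$ be the least nonnegative essential upper bound for all the $\partial_tu_i$ on $\mathbb T^N\times(t,\infty)$. It is finite and nonincreasing.

The chosen chains may be taken of length less than $m$. By compactness, their coefficients are at most $-\alpha$ everywhere, for some $\alpha\in(0,1)$. With the corresponding $\beta$, set

$$g(M)=\beta^m\frac M{12}e^{-12\gamma B/M}.$$

This is increasing in $M$, and $0<g(M)<M$. Apply Lemma 8(i), and then Lemma 8(ii) backwards along the chains. Whenever $M(t)>0$, we obtain

$$M\big(t+6B/M(t)+m\big)\le M(t)-g(M(t)).$$

So, as long as $M(t)>\varepsilon$, each time interval of length $6B/\varepsilon+m$ lowers $M$ by at least $g(\varepsilon)$. Therefore

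$$M(t)\le\varepsilon\qquad\text{for }t\ge\Big(\frac{6B}\varepsilon+m\Big)\Big(1+\frac{M(0)}{g(\varepsilon)}\Big).$$

For $0<\varepsilon\le1$, this threshold is at most $e^{C/\varepsilon}$ with $C$ independent of $\varepsilon$. Taking $\varepsilon=C/\log t$ gives $M(t)\le C/\log t$ for $t\ge e^C$. For smaller $t$, use $M(t)\le M(0)$. ∎

## 6. Proof of Theorem 4(b)

We construct a system in which a travelling wave of amplitude of order $\varepsilon$ survives for a time exponential in $1/\varepsilon$, for all small $\varepsilon$ at once.

**The system.** Write $x=(\theta,y,z)\in\mathbb T^3$ and index the components by $\nu=\pm1$, so that $(Du)_\nu=u_\nu-u_{-\nu}$. Fix a smooth periodic function $\chi$ with $\chi(y)=y$ for $|y|\le1$. Put

$$\zeta=\sin^2z,\qquad a=\tfrac1{10},\qquad R=3+\|\chi'\|_\infty,\qquad v_\nu=\nu\chi(y),\qquad b_\nu=\big(1,\ \zeta\,(\chi(y)+2\nu),\ 0\big),$$

$$F_\nu(x,p)=\max\{0,\ b_\nu\cdot p,\ |p|-R\},\qquad f_\nu=F_\nu(x,\nabla v_\nu)+v_\nu-v_{-\nu}.$$

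The Hamiltonians $F_\nu-f_\nu$ are of eikonal type. One can make the $f_\nu$ nonnegative by adding a common constant, which leaves $u+ct$ unchanged.

Let $u$ be the solution with $u_\nu(x,0)=v_\nu+a\zeta\sin\theta$. For $|p|\le R$, the value $F_\nu(x,p)$ does not depend on the third component of $p$. Hence $(v_\nu\pm a\zeta)_\nu$ are stationary solutions. It follows that $c=0$ and $|u_\nu-v_\nu|\le a\zeta$. Setting

$$U_\nu=v_\nu+a\zeta\sin(\theta-t),$$

we obtain

$$|u_\nu-U_\nu|\le2a\zeta\qquad\text{everywhere}. \tag{16}$$

**A barrier.** For $0<\varepsilon<1/2$, let $Q=\{|y|\le1,\ \varepsilon/2\le\zeta\le2\varepsilon\}$. On $Q\times[0,\infty)$ define

$$G=e^{(y^2-1)/(8\zeta)},\qquad E_\nu=3\zeta\Big(1-\frac{\nu y}4\Big)G+\frac{4(\zeta-\varepsilon)^2}\varepsilon+24\,t\,e^{-1/(16\varepsilon)} .$$

All three terms are nonnegative. The first is at least $2\zeta$ when $|y|=1$. The second equals $2\zeta$ when $\zeta=\varepsilon/2$ or $\zeta=2\varepsilon$. Thus

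$$E_\nu\ge2\zeta\quad\text{on }\partial Q. \tag{17}$$

We have $\partial_\theta E_\nu=0$ and

$$\partial_yE_\nu=\tfrac34\Big(y-\frac{\nu y^2}4-\nu\zeta\Big)G,\qquad |\partial_yE_\nu|\le2,\qquad|\partial_zE_\nu|\le\tfrac{15}4+8\le12 .$$

The last bound uses $|\zeta'|\le1$ and $\partial_\zeta(\zeta G)=(1+r)e^{-r}\in(0,1]$, where $r=(1-y^2)/(8\zeta)$.

Since $E_\nu-E_{-\nu}=-\frac32\nu y\zeta G$, a direct computation gives

$$b_\nu\cdot\nabla E_\nu+E_\nu-E_{-\nu}=3\zeta G\Big[\frac{y^2(2-\nu y)}{16}-\frac{\zeta(2+\nu y)}4\Big]\ge3\zeta G\Big[\frac{y^2}{16}-\zeta\Big].$$

The right side is negative only if $y^2<16\zeta$. In that case $G\le e^2e^{-1/(8\zeta)}\le8e^{-1/(16\varepsilon)}$. So the right side is always at least $-24e^{-1/(16\varepsilon)}$, and

$$\partial_tE_\nu+b_\nu\cdot\nabla E_\nu+E_\nu-E_{-\nu}\ge0\quad\text{in }Q\times(0,\infty). \tag{18}$$

**Comparison.** On $Q$ we have

$$|\nabla(U_\nu\pm aE_\nu)|\le1+2a+14a<R,\qquad b_\nu\cdot\nabla(U_\nu\pm aE_\nu)\ge\zeta(2+\nu y)-a\zeta-6a\zeta>0 .$$

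So $F_\nu(x,p)=b_\nu\cdot p$ at these gradients. Likewise $f_\nu=b_\nu\cdot\nabla v_\nu+v_\nu-v_{-\nu}$ on $Q$, whence

$$\partial_tU_\nu+b_\nu\cdot\nabla U_\nu+U_\nu-U_{-\nu}=f_\nu .$$

By (18), $U+aE$ is a classical supersolution and $U-aE$ is a classical subsolution in $Q\times(0,\infty)$. They enclose $u$ at $t=0$, and on $\partial Q$ by (16) and (17). Hence

$$|u_\nu-U_\nu|\le aE_\nu\quad\text{in }Q\times[0,\infty). \tag{19}$$

Indeed, for $\delta,S>0$, a positive maximum of $u_\nu-U_\nu-aE_\nu-\delta/(S-t)$ over $\nu$ and $Q\times[0,S)$ would be interior. The subsolution inequality for $u$ and (3) would then give $\delta/(S-t)^2\le0$. The lower bound is symmetric.

**Conclusion.** For large $T$, take $\varepsilon=1/(32\log T)$. Choose $x$ with $y=0$, $\zeta=\varepsilon$ and $\sin(\theta-T)=-1$. For $t\le T+\pi$,

$$E_\nu(x,t)\le3\varepsilon T^{-4}+24(T+\pi)T^{-2}\le\varepsilon/2 .$$

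By (19),

$$u_\nu(x,T+\pi)-u_\nu(x,T)\ge2a\varepsilon-a\varepsilon=\frac1{320\log T}. \qquad ∎$$

## 7. Three counterexamples

In each example $D$ has zero row sums, and there is a classical solution that is periodic and nonconstant in time. So (B) holds but convergence fails.

**Example 1. Radial monotonicity cannot be weakened to $H_i(x,p)\ge H_i(x,0)$, even for all $i$.** On $\mathbb T^2\ni(\theta,y)$, let

$$f=\tfrac14\cos^2y,\qquad F(x,p)=\max\big\{|p|-2,\ \min(|p_2|,|p_1+f|)\big\}.$$

Then $F$ is coercive and $F\ge F(x,0)=0$. The function $w=\sin y+f\sin(\theta-t)$ satisfies $|\nabla w|\le2$ and

$$0\le\partial_\theta w+f\le\tfrac12\cos^2y\le\tfrac12|\cos y|\le|\partial_yw| .$$

Hence $\partial_tw+F(x,\nabla w)=f$, and $(w,\dots,w)$ solves (1) with $H_i=F-f$. If $D$ is irreducible, all hypotheses of [6, Theorem 5.4] hold except convexity.

**Example 2. It is not enough that at each $x$ some $H_k(x,\cdot)$ is radially nondecreasing.** In particular, the index $k$ in Theorem 3 cannot depend on $x$.

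On $\mathbb T^1$, take smooth $v_1,v_2$ with $v_1'\ge1$ on $[0,\pi]$ and $v_2'\ge1$ on $[\pi,2\pi]$. Put $g_i=(1-v_i')^+$ and

$$(Du)_i=u_i-u_{3-i},\qquad H_i(x,p)=|p+g_i|-\big(v_i'+g_i+v_i-v_{3-i}\big).$$

Both Hamiltonians are convex, and at each point $g_1$ or $g_2$ vanishes. Since $v_i'+g_i\ge1$, the functions $u_i=v_i+\sin(x-t)$ solve (1).

**Example 3. With only one radially nondecreasing Hamiltonian, weak irreducibility is not enough.** On $\mathbb T^2\ni(\theta,y)$, take smooth nonzero functions $\alpha(y)\ge0$ and $\beta(y)$ with $\alpha\beta\equiv0$. Let

$$(Du)_i=\alpha\,(u_i-u_{3-i}),\qquad H_1=\max\{p_1,|p|-R\},\qquad H_2=|p| .$$

For large $R$, the pair $u_1=\beta(y)\sin(\theta-t)$, $u_2=0$ solves (1).
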